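\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\B}{\mathscr B}
\newcommand{\HH}{\mathscr H}
\newcommand{\NN}{\mathscr N}
\newcommand{\A}{\mathscr A}
\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The height stratification in several parameters]{On the height stratification for commutative formal Lie groups in any number of parameters}
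\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smithling proved that the stack of commutative, $1$-parameter $n$-buds of height $\geq h$ is smooth of dimension $-h$. We treat any number of parameters. We find the dimension, closure and exact singular locus for each stratum of a natural refinement of the height stratification, and we decide when the locus of height $\geq h$ is normal or Cohen--Macaulay. We determine all specializations between isogeny classes of formal Lie groups, answering a question of Yang. For every isogeny class of finite height we find the least $n$ such that each of its members is determined by its $n$-bud.
\end{abstract}
\maketitle

\section*{Introduction}

This paper describes the height stratification on the moduli stacks of commutative formal Lie groups, and of their truncations, in an arbitrary number $d$ of parameters.

For $d=1$ the geometry was worked out by Smithling \cite{Sm}; see also Goerss \cite{Go}. The stack of formal Lie groups is the limit of the algebraic stacks $\B_n$ of $n$-buds. Smithling's main theorem says that $\B_n$ is smooth over $\ZZ$ of relative dimension $-1$, and that its closed substack $\B_n^{\geq h}$ of height $\geq h$ is smooth over $\FF_p$ of dimension $-h$. He also shows that each stratum is the classifying stack of a smooth group of dimension $h$.

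For general $d$, smoothness of the ambient stacks is known. For buds it follows from a theorem of Lazard \cite{La}, and for Frobenius kernels it is due to Kothari and Mundinger \cite{KM}. At a \emph{fixed} finite height, Oort \cite{Oo1,Oo2} determined the dimensions and closures of the Newton strata. When the height varies, Yang \cite{Ya} recently proved that the isogeny invariants are semicontinuous, and asked for a converse.

For $d>1$ the height has two natural refinements. Let $G$ be a formal Lie group of dimension $d$ and height $h\le\infty$ over an algebraically closed field $k$ of characteristic $p$, with Cartier module $M$. Its \emph{Hodge vector} $\lambda=(\lambda_1\le\dots\le\lambda_d)$ is defined by $M/FM\cong\bigoplus k[[V]]/(V^{\lambda_i})$. Its \emph{Newton vector} $\nu=(\nu_1\le\dots\le\nu_d)$ has $b$ entries $a/b$ for each simple isogeny factor of dimension $b$ and finite height $a+b$, and its other entries are $\infty$. Both vectors have sum $h-d$. The number of nonzero $\lambda_i$ is the $a$-number $a(G)$. Write $x\preceq y$ if every partial sum of $x$ is at most the corresponding partial sum of $y$, and put $\langle x,y\rangle=\sum_{i,j}\min(x_i,y_j)$.

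Sections \ref{s:defs} and \ref{s:moduli} give a presentation of $\B_n$ by Cartier's structure equations. It shows that for $p^l\le n<p^{l+1}$ the vector $(\min(\lambda_i,l))_i$ is an invariant of the $n$-bud, which we call its Hodge vector. In \S\ref{s:hodge} we prove our extension of Smithling's theorem. All strata carry the reduced structure.

\begin{thm*}[\ref{st:hodge}, \ref{st:sing}, \ref{st:height}]
The stack $\HH_n^\lambda$ of $n$-buds with Hodge vector $\lambda$ is smooth and irreducible of dimension $-d^2-\langle\lambda,\lambda\rangle$. Its closure is the union of the $\HH_n^\mu$ with $\mu\succeq\lambda$, and is smooth along $\HH_n^\mu$ if and only if $\min(\mu_i,\lambda_d)=\lambda_i$ for all $i$.

In particular, for $h>d$ and $n\geq p^{h-d}$, the stack $\B_n^{\geq h}$ is irreducible of dimension $-h-d(d-1)$, and its singular locus is the locus $a\geq2$. For $d\geq2$ it is normal if and only if it is Cohen--Macaulay, if and only if $h=d+1$ or $(p,h)=(2,d+2)$.
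\end{thm*}

So the closure of a stratum is smooth exactly when $\lambda_1=\dots=\lambda_d$. For $d=1$ this condition is empty, and we recover Smithling's theorem \eqref{rk:d=1}. The orbit calculation behind the first two assertions is a Frobenius-twisted form of Docampo's for arcs on matrices \cite{Do}. The description of the smooth locus is analogous to that for Schubert varieties in the affine Grassmannian \cite{MOV}. The failure of normality comes from the twist.

In \S\ref{s:newton} we turn to Newton vectors.

\begin{thm*}[\ref{st:newton}, \ref{st:converse}]
Let $\nu$ be a Newton vector with finite sum $c$. For $n\geq p^c$, the condition $\nu(G)\succeq\nu$ defines an irreducible closed substack of $\B_n$ of dimension $-d^2-\sum_i\lceil\nu_1+\dots+\nu_i\rceil$, smooth wherever $a\le1$.

Let $G_0$ and $G_1$ be any formal Lie groups of dimension $d$ over $k$. Then $G_0$ has a deformation over $k[[\varpi]]$ with geometric generic fiber isogenous to $G_1$ if and only if $\nu(G_1)\preceq\nu(G_0)$ and $\dim G_1[p^m]\le\dim G_0[p^m]$ for all $m$.
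\end{thm*}

Necessity in the second part is \cite[Theorem A]{Ya}. Sufficiency answers the question in \cite[\S1]{Ya}, in the stronger form where the special fiber is prescribed up to isomorphism. The case of equal finite heights is Grothendieck's conjecture, proved by Oort. We follow his strategy of reducing to $a\le1$, and we use his deformation theorem \eqref{st:oort}.

For $d>1$ a stratum usually contains many isomorphism classes. Smithling's description of the strata as classifying stacks therefore becomes a question about single groups, which we answer in \S\ref{s:iso}.

\begin{thm*}[\ref{st:determine}, \ref{st:aut}]
Let $\nu$ be a Newton vector with finite sum $c$, and put
\[
 \ell(\nu)=\max\bigl(c+1,\ 2c-\lceil\nu_d\rceil\bigr).
\]
Every formal Lie group $G$ over $k$ with Newton vector $\nu$ is determined up to isomorphism by its $n$-bud if and only if $n\geq p^{\ell(\nu)}$. For such $n$, the automorphism group scheme of the bud has dimension $d^2+\langle\nu,\nu\rangle$, and it is smooth if and only if $G$ is isoclinic.
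\end{thm*}

The closest earlier result is the bound of Lau, Nicole and Vasiu \cite{LNV} for the different truncations $G[p^m]$, which they prove optimal in the isoclinic case. Our upper bound borrows their idea of comparing a module with a minimal one by means of valuations. Measuring truncations by the dimensions of their endomorphism schemes is the method of Gabber and Vasiu \cite{GV}, and the number $\langle\nu,\nu\rangle$ is familiar as the codimension of a central leaf \cite{Oo3}. Our lower bound is a residue calculation in a commutative ring in which the Frobenius of $k$ is treated as an indeterminate.

\subsection*{Notation and conventions}
We fix $d\geq1$ and an algebraically closed field $k$ of characteristic $p$, with Witt ring $W$ and Frobenius $\sigma$. Formal Lie groups and buds are commutative. Given $n\geq1$, the letter $l$ denotes the integer with $p^l\le n<p^{l+1}$.

A \emph{vector} is a nondecreasing finite sequence in $[0,\infty]$. For a vector $x$ of length $d$ and $t\geq0$, put $|x|=\sum x_i$ and
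\[
 \beta_x(t)=\sum_i\min(x_i,t)=\min_{0\le i\le d}\bigl(x_1+\dots+x_i+(d-i)t\bigr).
\]
Conversely $x_1+\dots+x_i=\sup_t(\beta_x(t)-(d-i)t)$. Thus $x\preceq y$ if and only if $\beta_x\le\beta_y$.

A $W$-module of finite length is regarded as a connected perfect algebraic group over $k$, of dimension equal to its length. Sums of semilinear maps are morphisms of such groups. The kernel and cokernel of an endomorphism have equal dimensions.

\section{Definitions}\label{s:defs}

\subsection{Buds}
An \emph{$n$-bud law} over a ring $R$ is a $d$-tuple in $R[X,Y]/(X,Y)^{n+1}$, where $X$ and $Y$ are $d$-tuples of variables, satisfying the axioms of a commutative formal group law modulo degree $n+1$. Let $L_n$ be the scheme of $n$-bud laws and $\A_n$ the smooth connected group of coordinate changes modulo degree $n+1$. The stack of $n$-buds is $\B_n=\A_n\backslash L_n$. We write $G^{(n)}$ for the $n$-bud of $G$.

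Give the coefficients of degree $j$ in a law the weight $j-1$. Lazard's theorem (\cite{La}, \cite[\S11]{Ha}) says that the ring classifying formal group laws is a polynomial ring over $\ZZ$, with $d\binom{j+d-1}{d-1}$ homogeneous generators of weight $j-1$ for each $j\geq2$, and that the generators of weight $<n$ are coordinates on $L_n$. Hence $\B_n$ is smooth over $\ZZ$ of relative dimension $-d^2$.

From now on all schemes and stacks are taken over $k$. The reduced substacks we consider are defined by Galois-invariant conditions, so they descend to $\FF_p$.

\subsection{Review of Cartier theory}
We use the following facts from \cite[Ch.~IV]{Zi}, in particular 4.23 and 4.39. Let $R$ be an $\FF_p$-algebra. The $p$-typical Cartier ring of $R$ contains $W(R)$ and elements $F$, $V$ with
\[
 FV=VF=p,\qquad F[x]=[x^p]F,\qquad [x]V=V[x^p].
\]
Taking $p$-typical curves is an equivalence from formal Lie groups with free Lie algebra of rank $d$ to \emph{Cartier modules of dimension $d$}. These are the $V$-adically complete and separated modules $M$ with $V$ injective and $M/VM$ free of rank $d$ over $R$.

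A \emph{$V$-basis} is a column $e=(e_i)$ lifting a basis of $M/VM$. Every element of $M$ is then uniquely a sum $\sum V^m[x_{mi}]e_i$. In particular
\[
 Fe=Ae,\qquad A=\sum_{m\geq0}V^m[A_m],\qquad A_m\in \mathrm{M}_d(R),
\]
with Teichm\"uller lifts taken entrywise. These equations are a presentation of $M$, compatible with base change, and we call $A$ the \emph{structure matrix}. Every $A$ defines a Cartier module $M_A$ with $V$-basis $e$. This remains true if the $[A_m]$ are replaced by arbitrary matrices over $W(R)$. The coordinates $(T_i)\mapsto\sum e_i(T_i)$ give a formal group law $G_A$ whose coordinate axes are the curves $e_i$.

Let $E$ be the Cartier ring of $k$. By the Dieudonn\'e--Manin classification (\cite{Ma}, \cite[5.25, 5.36, 5.38]{Zi}), every Cartier module over $k$ contains, with finite colength, a direct sum of \emph{standard} modules
\[
 E/E(F^b-V^a)\quad(a\geq0,\ b\geq1,\ \gcd(a,b)=1),\qquad E/EF^r\quad(r\geq1).
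\]
The list of summands is a complete isogeny invariant.

\subsection{Hodge and Newton vectors}
Let $G$ be a formal Lie group over $k$, with Cartier module $M=M_A$. In the \emph{Newton vector} $\nu(G)=\nu(M)$, a standard summand of the first kind contributes $b$ entries $a/b$, and one of the second kind contributes $r$ entries $\infty$. The integers $r$ that occur are the \emph{Witt lengths} $r_i$ of $G$, and $\dim G[p^m]=\sum\min(r_i,m)$ \cite[\S1]{Ya}.

The ring $P=E/EF=k[[V]]$, in which $xV=Vx^p$, is a noncommutative discrete valuation ring. We identify structure matrices over $k$ with their images in $\mathrm M_d(P)$, so that $M/FM=P^d/P^dA$. Row and column operations give
\[
 A=gD_\lambda g',\qquad D_\lambda=\diag(V^{\lambda_i}),\qquad g,g'\in GL_d(P),
\]
for a unique vector $\lambda$, where $V^\infty=0$. This is the \emph{Hodge vector} $\lambda(G)=\lambda(A)$. The number $a(G)$ is the corank of $A_0$. The height of $G$ is the length of $M/pM$, namely $d+|\lambda|=d+|\nu|$. When it is finite, $M$ is free over $W$ of that rank.

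\section{Basic moduli theory}\label{s:moduli}

\subsection{A presentation by structure matrices}
Let $\MM_l\cong\mathbb A^{ld^2}$ be the space of structure matrices modulo $V^l$.

\begin{prop}\label{st:pres}
There are morphisms $\iota\colon\MM_l\to L_n$ and $\pi\colon L_n\to\MM_l$, with $\iota(A\bmod V^l)=G_A^{(n)}$ and $\pi\iota=\mathrm{id}$, that have the following properties.
\begin{enumerate}
\item $\pi$ is isomorphic to a projection $\MM_l\times\mathbb A^N\to\MM_l$.
\item Every bud law $X$ is functorially isomorphic to $\iota\pi(X)$, by the identity if $X$ is in the image of $\iota$.
\item Over any $k$-algebra, $G_A^{(n)}\cong\iota(B)$ if and only if some $V$-basis of $M_A$ has structure matrix $B$ modulo $V^l$. Over the dual numbers $k[\varepsilon]$, the isomorphism can be taken to be the identity modulo $\varepsilon$ if and only if the basis can be taken to be $e$ modulo $\varepsilon$.
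\end{enumerate}
\end{prop}

\begin{proof}
Given a law $G$, apply Cartier's projector onto $p$-typical curves to its coordinate axes. This gives a $V$-basis, hence a structure matrix $A(G)$ and an isomorphism $G_{A(G)}\cong G$, functorially in the base ring. For $G=G_A$ we recover $A$ and the identity.

All of this commutes with scaling the coordinates. Replacing $e$ by $[x]e$ multiplies $A_m$ by $x^{p^{m+1}-1}$, so $A_m$ has weight $<n$ exactly when $m<l$. By Lazard's theorem, the constructions therefore truncate to give $\iota$, $\pi$ and (ii). The map $\pi^*$ is a split injection of positively graded polynomial rings. The images of the variables are thus independent modulo decomposables, and extend to a system of polynomial generators. This is (i).

In (iii), a $V$-basis with structure matrix $B'$ gives $G_{B'}\cong G_A$. Conversely, lift an isomorphism of buds to a coordinate change of $G_A$. The new law has bud $\iota(B)$, so its $V$-basis has truncated structure matrix $\pi\iota(B)=B$. Both constructions commute with reduction modulo $\varepsilon$.
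\end{proof}

Thus reduced locally closed substacks of $\B_n$ correspond to locally closed unions of isomorphism classes in $\MM_l$. The correspondence preserves codimension, closure, irreducibility, smoothness, normality and the Cohen--Macaulay property. We use it without further mention.

\subsection{Isomorphism classes}
For $G$ over $k$ with Cartier module $M$, let $O_l(M)\subset\MM_l$ be the set of its truncated structure matrices. If $M=M_A$ and $Q$ is an $E$-module of finite length, then $\Hom_E(M,Q)$ is the kernel of $F-A$ on $Q^d$, so it is a perfect algebraic group. Put
\[
 \gamma_l(M)=\dim\Hom_E(M,M/V^lM).
\]

\begin{prop}\label{st:orbit}
$O_l(M)$ has codimension $\gamma_l(M)$ in $\MM_l$, and
\[
 \dim\Aut(G^{(n)})=d^2+\gamma_l(M),\qquad
 \dim\Lie\Aut(G^{(n)})=d^2+d\,\beta_{\lambda(G)}(l).
\]
\end{prop}

\begin{proof}
Take $G=G_A$. The $V$-bases of $M$ modulo $V^l$ form an open subscheme $U$ of $\mathbb A^{ld^2}$. Taking structure matrices gives a morphism $o'\colon U\to\MM_l$ with image $O_l(M)$. On points, its fibers are torsors under $\Aut_E(M/V^lM)$, which is open in $\Hom_E(M,M/V^lM)$. This gives the codimension. The orbit map $o\colon\A_n\to L_n$ of $G^{(n)}$ has image $\pi^{-1}(O_l(M))$, and $\dim\A_n-\dim L_n=d^2$. This gives the first formula.

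By parts (ii) and (iii) of \eqref{st:pres} over $k[\varepsilon]$, the map $\iota$ identifies $\coker(do')$ with $\coker(do)$. As $\dim U=\dim\MM_l$, it remains to compute $\ker(do')$. A tangent vector to $U$ at $e$ is $e+y$ with $y=\sum_{m<l} V^m[\varepsilon X_m]e$. It lies in the kernel if and only if $(F-A)y\equiv0\bmod V^l$. Now $Fy=0$ because $\varepsilon^p=0$, and $x\mapsto[\varepsilon x]$ is additive. So the condition is $AX=0$ in $\mathrm M_d(P/V^l)$, where $X=\sum V^mX_m$. The solutions form a space of dimension $d\sum\min(\lambda_i,l)$.
\end{proof}

\section{The height stratification: Hodge strata}\label{s:hodge}

\subsection{Dimensions and closures}
Let $\lambda$ and $\mu$ be integer vectors of length $d$ with entries in $[0,l]$. The smooth connected group $GL_d(P/V^l)^2$ acts algebraically on $\MM_l$ by left and right multiplication. Its orbits are the orbits $\Omega_\lambda$ of the matrices $D_\lambda$. Let $\HH_n^\lambda\subset\B_n$ be the substack corresponding to $\Omega_\lambda$.

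For $1\le u\le v\le l$, the \emph{move} $[u,v]$ lowers an entry $u$ of a vector to $u-1$ and, if $v<l$, raises another entry $v$ to $v+1$. On $\{0,\dots,l\}$ it subtracts from $\beta$ the characteristic function of $[u,v]$.

\begin{lem}\label{st:move}
If $\lambda\prec\mu$, some move carries $\mu$ to a vector $\succeq\lambda$.
\end{lem}

\begin{proof}
Put $f=\beta_\mu-\beta_\lambda$, and let $[u,v]$ be a maximal interval of $\{0,\dots,l\}$ on which $f$ takes its maximum. Then $u\geq1$, and $f\geq1$ on $[u,v]$. For $j\geq1$, the number $2f(j)-f(j-1)-f(j+1)$ is the multiplicity of $j$ in $\mu$ minus its multiplicity in $\lambda$. It is positive for $j=u$, and for $j=v$ if $v<l$. It is at least $2$ if $j=u=v<l$. So the move $[u,v]$ can be applied.
\end{proof}

Write $E_{ij}$ for the matrix units, and let $u=\min(\mu_i,\mu_j)\geq1$. For $x\in k^\times$, the matrix
\begin{equation}\tag{$*$}\label{disp:line}
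 D_\mu+V^{u-1}xE_{ij}
\end{equation}
has the Hodge vector obtained from $\mu$ by the move $[u,\max(\mu_i,\mu_j)]$ if $i\neq j$, and by the move $[u,l]$ if $i=j$. Indeed, for $i\ne j$ the relevant $2\times2$ block over $P$ has colength $\mu_i+\mu_j$, and the least valuation of its entries is $u-1$.

\begin{thm}\label{st:hodge}
$\HH_n^\lambda$ is smooth and irreducible of dimension $-d^2-\langle\lambda,\lambda\rangle$. Its closure is $\bigcup_{\mu\succeq\lambda}\HH_n^\mu$.
\end{thm}

\begin{proof}
The orbit $\Omega_\lambda$ is smooth and irreducible. The additive map $(g,g')\mapsto gD_\lambda-D_\lambda g'$ on $\MM_l^2$ has as image the matrices whose $(i,j)$ entry is divisible by $V^{\min(\lambda_i,\lambda_j)}$ for all $i,j$. So its kernel has dimension $ld^2+\langle\lambda,\lambda\rangle$. The stabilizer of $D_\lambda$ is a nonempty open subset of this kernel. Hence $\Omega_\lambda$ has codimension $\langle\lambda,\lambda\rangle$.

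For $j\le l$, the number $\beta_{\lambda(A)}(j)$ is the corank of left multiplication by $A$ on the right $k$-vector space $(P/V^j)^d$. The matrix of this map is polynomial in $A$. So $\bigcup_{\mu\succeq\lambda}\Omega_\mu$ is closed. It lies in $\overline\Omega_\lambda$ by \eqref{st:move}, the lines \eqref{disp:line}, and induction.
\end{proof}

\subsection{A family of surfaces}
For $\kappa\geq1$, let $\Sigma_\kappa\subset\mathbb A^{\kappa+3}$ be the reduced locus where
\[
 B=\begin{pmatrix}V^\kappa+\sum_{i<\kappa}V^ix_i&y\\ z&V+w\end{pmatrix}
\]
satisfies $|\lambda(B)|\geq\kappa+1$. Put $q_i=1+p+\dots+p^i$.

\begin{lem}\label{st:surface}
$\Sigma_\kappa$ is an irreducible surface, singular at the origin. If $p^\kappa>2$, it is not Cohen--Macaulay there.
\end{lem}

\begin{proof}
Suppose $w\neq0$. Then $y(V+w)^{-1}z=\sum_i(-1)^iV^iy^{p^i}z\,w^{-q_i}$. Taking the Schur complement of $V+w$, we find that the equations of $\Sigma_\kappa$ are
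\begin{equation}\tag{$**$}\label{disp:surface}
 x_i=(-1)^iy^{p^i}z\,w^{-q_i}\quad(i<\kappa),\qquad 1=(-1)^\kappa y^{p^\kappa}z\,w^{-q_\kappa}.
\end{equation}
They cut out, as a scheme, a torus with coordinates $w,y$. If $w=0$, then $yz=0$, so $B$ is triangular and the condition is that all $x_i$ vanish. We get the $y$-axis and the $z$-axis. By \eqref{st:hodge} for the vector $(0,\kappa+1)$, each component of $\Sigma_\kappa$ has codimension at most $\kappa+1$. So $\Sigma_\kappa$ is the closure of the torus.

If the origin were a smooth point, then $y,z$ would be local coordinates, since both axes lie on the surface. The relation $w^{q_\kappa}=\pm y^{p^\kappa}z$ would contradict unique factorization.

The coordinate ring is the subring of $k[w,y^{\pm1}]$ generated by
\[
 w,\qquad y,\qquad z=\pm w^{q_\kappa}y^{-p^\kappa},\qquad x_i=\pm w^{q_\kappa-q_i}y^{p^i-p^\kappa}.
\]
It is positively graded by $\deg y=q_\kappa$, $\deg w=p^\kappa+1$, and $y,z$ is a homogeneous system of parameters. The exponent of $w$ in $z$ and in each $x_i$ is at least $p^\kappa$. Hence $w^j\notin(y)$ for $0\le j<p^\kappa$. But
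\begin{align*}
 zw^{2p^\kappa-q_\kappa}&=\pm y^{p^\kappa-2p^{\kappa-1}}x_{\kappa-1}^2&&\text{if }p\geq3,\\
 zw^{2^{\kappa-1}+1}&=y^{2^{\kappa-2}}x_{\kappa-1}x_{\kappa-2}&&\text{if }p=2,\ \kappa\geq2.
\end{align*}
In both cases $z$ is a zero divisor modulo $y$.
\end{proof}

\subsection{Singularities of the closed strata}

\begin{thm}\label{st:sing}
Let $\mu\succeq\lambda$. The closure of $\HH_n^\lambda$ is smooth at a point of $\HH_n^\mu$ if and only if $\min(\mu_i,\lambda_d)=\lambda_i$ for all $i$.
\end{thm}

\begin{proof}
Since $\beta_\lambda$ is constant on $[\lambda_d,\infty)$, membership in $X=\overline\Omega_\lambda$ depends only on a matrix modulo $V^{\lambda_d}$. So we may assume $l=\lambda_d$, and must show that the smooth locus of $X$ is exactly $\Omega_\lambda$. The singular locus is closed and invariant. It therefore suffices to show that $X$ is singular at $D=D_\mu$ when $\mu$ is minimal among the vectors $\succ\lambda$.

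By \eqref{st:move}, $\lambda$ is then obtained from $\mu$ by a move $[u,v]$. Let $J=\{i:u\le\mu_i\le v\}$ and $m=|J|$. We have $m\geq2$; for $v=l$ this uses $\lambda_d=l$. From $\langle\mu,\mu\rangle=\sum_{j\geq1}\#\{i:\mu_i\geq j\}^2$ we get
\[
 \langle\mu,\mu\rangle-\langle\lambda,\lambda\rangle=
 \begin{cases}2m-2,&v<l,\\ 2m-1,&v=l.\end{cases}
\]

Let $S$ be the affine space of matrices $D+(x_{ij})$, where $x_{ij}$ is a polynomial in $V$ of degree $<\min(\mu_i,\mu_j)$. Its dimension is $\langle\mu,\mu\rangle$. Each coordinate line through $D$ not contained in $S$ lies in $\Omega_\mu$ near $D$. Suppose $X$ is smooth at $D$. Then it meets $S$ transversally there, so $X\cap S$ is smooth at $D$ of dimension $\langle\mu,\mu\rangle-\langle\lambda,\lambda\rangle$.

Now $X\cap S$ contains the lines \eqref{disp:line} for all $i\neq j$ in $J$, and also for $i=j\in J$ if $v=l$. Their directions are independent. If $v=l$, this gives $m^2\le2m-1$, which is false. If $v<l$, it gives $m(m-1)\le2m-2$, so $m=2$ and $X\cap S$ is a smooth surface at $D$.

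In this last case, consider the matrices in $S$ that agree with $D$ outside the block $J\times J$, and whose block is $V^{u-1}B$ with $\kappa=v-u+1$. Here the index with entry $v$ is listed first. Such a matrix lies in $X$ exactly when $|\lambda(B)|\geq\kappa+1$. So the smooth surface $X\cap S$ contains $\Sigma_\kappa$, and equals it near $D$. This contradicts \eqref{st:surface}.
\end{proof}

\subsection{The stack of buds of height $\geq h$}
Let $c=h-d$, and suppose $0\le c\le l$. A group has height $\geq h$ if and only if the Hodge vector of its $n$-bud is $\succeq(0,\dots,0,c)$. Let $\B_n^{\geq h}$ be the reduced closed substack so defined. For $c=0$ it is all of $\B_n$.

\begin{thm}\label{st:height}
Let $1\le c\le l$. Then $\B_n^{\geq h}$ is irreducible of dimension $-h-d(d-1)$, and its singular locus is the locus $a\geq2$. For $d\geq2$ the following are equivalent.
\begin{enumerate}
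\item $\B_n^{\geq h}$ is normal.
\item $\B_n^{\geq h}$ is Cohen--Macaulay.
\item $c=1$, or $c=p=2$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertions are \eqref{st:hodge} and \eqref{st:sing} for $\lambda=(0,\dots,0,c)$. Let $d\geq2$ and $X=\overline\Omega_\lambda$. We may take $l=c$. For $c=1$, $X$ is the determinantal hypersurface, which is normal and Cohen--Macaulay.

Let $c\geq2$ and $\mu=(0,\dots,0,1,c-1)$. Then $\Omega_\mu$ has codimension $2$ in $X$. With $S$ as in the previous proof, $X\cap S$ is a proper intersection, supported on $\Sigma_{c-1}$. It is reduced where $w\neq0$. Indeed, near such a point the $c$ coefficients of the Schur complement are regular functions on $\MM_l$ that vanish on $X$ and restrict to \eqref{disp:surface}. If $X$ is Cohen--Macaulay at $D_\mu$, then so is $X\cap S$, which is therefore reduced there. By \eqref{st:surface} this forces $c=p=2$. In all other cases $X$ is nowhere Cohen--Macaulay along $\Omega_\mu$. Its two-dimensional local ring at the generic point of $\Omega_\mu$ is then not Cohen--Macaulay, hence not normal.

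Finally let $c=p=2$. Then $X$ is a prime divisor in the normal hypersurface $Y=\{\det A_0=0\}\subset\MM_2$. Let $\mathscr L$ and $\mathscr R$ be the left and right kernel sheaves of $A_0$ on $Y$. They are maximal Cohen--Macaulay, since $A_0$ and its adjugate form a matrix factorization. On the corank one locus $Y^\circ$, whose complement has codimension $3$, they are line bundles, and the adjugate trivializes $\mathscr L\otimes\mathscr R$. Constant row and column operations show that $X\cap Y^\circ$ is the zero locus of
\[
 \mathscr L^{\otimes p}\otimes\mathscr R\to\mathscr O,\qquad \xi^{\otimes p}\otimes\zeta\mapsto\xi^{(p)}A_1\zeta .
\]
This zero scheme is reduced, as the equation is a nonzero linear form in $A_1$. So the ideal sheaf of $X$ is isomorphic to $\mathscr L^{\otimes(p-1)}=\mathscr L$ on $Y^\circ$, and then on $Y$ by reflexivity. It follows that $X$ is Cohen--Macaulay. Its singular locus $\overline\Omega_\mu$ has codimension $2$, so $X$ is normal.
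\end{proof}

\begin{rk}\label{rk:d=1}
For $d=1$, the equation $pe=VAe$ says that $[p](T)$ is the formal sum of the terms $A_mT^{p^{m+1}}$. So the substack defined functorially in \cite{Sm} is cut out in $\MM_l$ by $A_0=\dots=A_{h-2}=0$. It is reduced, and agrees with ours.
\end{rk}

\section{The height stratification: Newton strata}\label{s:newton}

\subsection{Homomorphisms into minimal modules}\label{ss:minimal}
Let $t=a/b\geq0$ be in lowest terms. The \emph{minimal module} $H_t$ is the free $W$-module on $\eta_0,\dots,\eta_{a+b-1}$, with
\[
 \eta_{i+a+b}=p\eta_i,\qquad F\eta_i=\eta_{i+a},\qquad V\eta_i=\eta_{i+b}.
\]
It is isogenous to $E/E(F^b-V^a)$. The $W$-linear map $\Pi\colon\eta_i\mapsto\eta_{i+1}$ is an $E$-endomorphism, and $VH_t=\Pi^bH_t$. The ring $W(\FF_{p^{a+b}})$ also acts by $E$-endomorphisms: $\xi$ multiplies $\eta_i$ by $\sigma^j(\xi)$, where $ja\equiv i\bmod a+b$.

If $x\equiv[\bar x]\eta_i\bmod\Pi^{i+1}H_t$ with $\bar x\in k^\times$, we call $\bar x$ the \emph{leading coefficient} of $x$ and put $\ord x=i/b$. Thus $V$ raises the order by $1$, and $F$ raises it by $t$.

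\begin{lem}\label{st:Phi}
Let $\Phi=\sum V^mc_{mj}F^j$, where $j$ is bounded and the $c_{mj}\in W$ are units or zero, not all zero. Let $s$ be the least value of $bm+aj$ with $c_{mj}\neq0$. Then $\Phi H_t=\Pi^sH_t$.
\end{lem}

\begin{proof}
The induced map $\Pi^iH_t/\Pi^{i+1}H_t\to\Pi^{i+s}H_t/\Pi^{i+s+1}H_t$ is a nonempty finite sum of maps $x\mapsto c'x^{p^{j-m}}$ on $k$, with $c'\neq0$ and distinct exponents. So it is surjective. Now use completeness.
\end{proof}

\begin{prop}\label{st:delta}
Let $M$ and $M'$ be Cartier modules over $k$ of any dimensions, with $M'$ of finite height. Then $\dim\Hom_E(M,M'/V^mM')$ is nondecreasing in $m$, and equals $\langle\nu(M),\nu(M')\rangle$ for large $m$.
\end{prop}

\begin{proof}
Let $M=M_A$ have dimension $d$, and let $\Psi=F-A$ act on $M'[1/p]^d$. For a $\Psi$-stable $W$-lattice $L$, let $\delta(L)$ be the supremum of $\dim\ker(\Psi\mid L/L')$ over the stable sublattices $L'$. This dimension equals that of the cokernel, so it does not decrease as $L'$ shrinks. We must compute $\delta(M'^d)$.

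Inclusion of kernels gives $\delta(L_1)\le\delta(L)$ for $L_1\subset L$, and clearly $\delta(pL)=\delta(L)$. So $\delta(L)$ is independent of $L$. In particular it depends only on the isogeny class of $M'$.

The same holds for $M$. An inclusion of finite colength is a composite of inclusions $M_1\subset M$ of colength one, since a simple subquotient is killed by $V$ and contains an $F$-stable line. For such an inclusion, choose the $V$-basis with $e_2,\dots,e_d\in M_1$, and put $\Delta=\diag(V,1,\dots,1)$. Then $\Delta e$ is a $V$-basis of $M_1$. The entries $A_{i1}$ with $i>1$ are divisible by $V$, and $\Delta A\Delta^{-1}$ is the structure matrix of $\Delta e$. So the value for $M_1$ is $\delta(\Delta^{-1}M'^d)=\delta(M'^d)$.

By additivity we may now assume that $M=E/E\Phi$ is standard and that $M'=H_t$. By \eqref{st:Phi}, the value is $\min(ab',a'b)$ for $\Phi=F^{b'}-V^{a'}$, and $ar$ for $\Phi=F^r$, as required.
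\end{proof}

\begin{cor}\label{st:solve}
Let $M=M_A$, $t=a/b$ and $s=b\,\beta_{\nu(M)}(t)$.
\begin{enumerate}
\item $\Pi^sH_t^d\subset(F-A)H_t^d$.
\item For an integer $N\geq0$, we have $s\geq N$ if and only if $\dim\Hom_E(M,H_t/\Pi^NH_t)\geq N$.
\item If $M=E/E\Phi$ and $\Phi H_t=\Pi^{s'}H_t$, then $s'=s$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $C_j$ be the cokernel of $F-A$ on $(H_t/\Pi^jH_t)^d$. By \eqref{st:delta}, $\dim C_j=s$ for large $j$. The kernel of $C_{j+1}\to C_j$ is connected, being a quotient of $(\Pi^jH_t/\Pi^{j+1}H_t)^d$. If it has dimension zero, then $\Pi^jH_t^d\subset(F-A)H_t^d+\Pi^{j+1}H_t^d$. Since $\Pi$ commutes with $F-A$, iteration then gives $\Pi^jH_t^d\subset(F-A)H_t^d$. Thus $\dim C_j$ increases strictly until it reaches $s$. This proves (i) and (ii). Part (iii) is \eqref{st:delta}, computed from the presentation $E/E\Phi$.
\end{proof}

\subsection{Newton strata of buds}
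We need the following result of Oort \cite[\S2]{Oo2}; it is recalled in this form in \cite[\S1]{LNV}.

\begin{thm}[Oort]\label{st:oort}
Every $p$-divisible group over $k$ has a deformation over $k[[\varpi]]$ with constant Newton polygon whose geometric generic fiber has $a$-number at most $1$.
\end{thm}

If the given group is connected, then so are both fibers, and the deformation is a formal Lie group \cite[II \S4]{Me}.

\begin{thm}\label{st:newton}
Let $\nu$ be a Newton vector with $c=|\nu|\le l$. The condition $\nu(G)\succeq\nu$ depends only on $G^{(n)}$, and defines an irreducible closed substack $\NN_n^{\succeq\nu}\subset\B_n$ of dimension
\[
 -d^2-\sum_{i=1}^d\lceil\nu_1+\dots+\nu_i\rceil .
\]
It is smooth wherever $a\le1$. If $l>c$, the condition $\nu(G)=\nu$ defines a dense open substack of it.
\end{thm}

\begin{proof}
We may assume $l\geq1$. For $t=a/b$ put $N_t=b\beta_\nu(t)$, an integer at most $bc$. By \eqref{st:solve}, $\nu(M)\succeq\nu$ if and only if $\dim\Hom_E(M,H_t/\Pi^{N_t}H_t)\geq N_t$ for all rational $t\geq0$. These targets are killed by $V^l$, so the conditions depend only on $A\bmod V^l$. They are closed, by semicontinuity of the fiber dimension of a group scheme over the perfection of $\MM_l$. Let $Z_\nu\subset\MM_l$ be the resulting closed set, and $Z_\nu^\circ$ its open subset $a\le1$.

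\emph{Step 1: $Z_\nu^\circ$ is dense.} A point of $Z_\nu$ lifts to a matrix $gD_\mu g'$ over $P$ with all $\mu_i\le l$. This matrix defines a group of finite height. Deform the group by \eqref{st:oort} and lift its $V$-basis. We obtain an arc through the given point with generic point in $Z_\nu^\circ$.

\emph{Step 2: companion matrices.} Let $C\cong\mathbb A^{ld}$ be the subspace of $\MM_l$ given by equations
\[
 Fe_i=e_{i+1}\quad(i<d),\qquad Fe_d=\sum_{i=1}^df_ie_{d+1-i},\qquad f_i=\sum_m V^m[f_{im}].
\]
The module is $E/E\Phi$ with $\Phi=F^d-\sum f_iF^{d-i}$. Let $n_i$ be the $V$-adic valuation of $f_i$, and $n_0=0$. By \eqref{st:Phi} and \eqref{st:solve},
\[
 \beta_{\nu(M)}(t)=\min_i\bigl(n_i+(d-i)t\bigr).
\]
So $\nu(M)\succeq\nu$ if and only if $n_i\geq\nu_1+\dots+\nu_i$ for all $i$. Thus $Z_\nu\cap C$ is a linear subspace of $C$, of codimension $\sum\lceil\nu_1+\dots+\nu_i\rceil$.

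\emph{Step 3: comparison.} We have $a\le1$ if and only if $M$ has a $V$-basis $z,Fz,\dots,F^{d-1}z$. To see this, split $M/VM$ into the parts where $F$ is bijective and nilpotent. The first has a basis fixed by $F$, and any vector with $\FF_p$-independent coordinates generates it. The second is cyclic exactly when $a\le1$. The parts have no common composition factor, so a sum of generators generates.

Let $Y$ be the scheme of pairs $(A,z)$, where $A\in\MM_l$ and $z\in M_A/V^lM_A$ gives such a basis. It is open in $\MM_l\times\mathbb A^{ld}$. Exchanging the roles of the two bases identifies $Y$ with the scheme of pairs consisting of $B\in C$ and a $V$-basis of $M_B$ modulo $V^l$. This is open in $C\times\mathbb A^{ld^2}$. The projections of $Y$ to $\{a\le1\}$ and to $C$ are therefore smooth and surjective, with irreducible fibers. The inverse images of $Z_\nu^\circ$ and $Z_\nu\cap C$ coincide. Hence $Z_\nu^\circ$ is smooth and irreducible of the codimension found in Step 2.

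Finally let $l>c$. The locus $\nu(G)=\nu$ is nonempty. It is the complement in $Z_\nu$ of the closed locus of height $>d+c$ and of the finitely many $Z_{\nu'}$ with $\nu'\succ\nu$ and $|\nu'|=c$.
\end{proof}

\subsection{Specialization of formal Lie groups}
Yang attaches to $G$ an extended Newton polygon $P_G$. Its Legendre transform at $t/(1+t)$ is $(dt-\beta_{\nu(G)}(t))/(1+t)$; see \cite[\S2]{Ya}. So $P_G\le P_{G'}$ is equivalent to $\nu(G)\preceq\nu(G')$. In these terms, \cite[Theorem A]{Ya} says that for a formal Lie group over a local domain of characteristic $p$, neither $\nu(G)$ nor any $\dim G[p^m]$ can decrease from the generic to the special fiber.

\begin{thm}\label{st:converse}
Let $G_0$ and $G_1$ be formal Lie groups of dimension $d$ over $k$. Suppose that $\nu(G_1)\preceq\nu(G_0)$ and that $\dim G_1[p^m]\le\dim G_0[p^m]$ for all $m\geq1$. Then there is a formal Lie group over $k[[\varpi]]$ with special fiber $G_0$ and with geometric generic fiber isogenous to $G_1$.
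\end{thm}

\begin{proof}
Let $M=M_A$ be the Cartier module of $G_0$. Suppose first that $\nu=\nu(G_1)$ is finite, and take $l>|\nu|$. By \eqref{st:newton}, there is a $k[[\varpi]]$-point of $Z_\nu$ through $A\bmod V^l$ whose generic point has Newton vector $\nu$. Complete it to a structure matrix by keeping $A_m$ constant for $m\geq l$. This is the required deformation.

In general let $r_i$ and $r_i^0$ be the Witt lengths of $G_1$ and $G_0$. Put $s=\max r_i$ and $n_j=\#\{i:r_i\geq j\}$ for $1\le j\le s$. The hypothesis says that $n_1+\dots+n_m\le\sum_i\min(r_i^0,m)$ for all $m\le s$. By the Gale--Ryser theorem \cite{Ga}, this is the condition for the existence of a matrix of zeros and ones with column sums $n_j$ and with $i$th row sum at most $r_i^0$. Let $m_{ij}$ be the sum of the first $j$ entries of its $i$th row. Using the standard summands $E/EF^{r_i^0}$ inside $M$, put
\[
 M_j=M\cap\bigoplus_iF^{r_i^0-m_{ij}}\bigl(E/EF^{r_i^0}\bigr)[V^{-1}]\ \subset\ M[V^{-1}].
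\]
Then $M_j/M_{j-1}$ is a Cartier module of dimension $n_j$ killed by $F$. Also $M/M_s$ is a Cartier module, whose Newton vector is $\nu(G_0)$ with $\sum r_i$ infinite entries removed. This vector is $\succeq\nu''$, where $\nu''$ is the finite part of $\nu(G_1)$.

In a $V$-basis adapted to the filtration,
\[
 A=\begin{pmatrix}A'&0\\ *&A''\end{pmatrix},
\]
where $A'$ is strictly block lower triangular with blocks of sizes $n_1,\dots,n_s$. By the first case, deform $A''$ so that its generic Newton vector is $\nu''$. Keep the block $*$ constant. The module $\bigoplus E/EF^{r_i}$ has a structure matrix $J$ of the same shape as $A'$. Deform $A'$ coefficientwise to $(1-\varpi)A'+\varpi J$.

This last family is defined over $k[\varpi]$. Because of its shape, its generic fiber $G'$ is killed by $p^s$ and satisfies $\dim G'[p^m]\geq n_1+\dots+n_m$ for $m\le s$. Yang's theorem at $\varpi=1$ gives the opposite inequalities. So $G'$ has Witt lengths $r_i$.

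In the Cartier module of the geometric generic fiber of the whole family, the $p$-power torsion submodule is that of $G'$, and the quotient has Newton vector $\nu''$. So this fiber has the same standard summands as $G_1$.
\end{proof}

\section{Isomorphism classes and automorphisms}\label{s:iso}

Throughout this section $\nu$ is a Newton vector with finite sum $c$, and $\ell(\nu)=\max(c+1,2c-\lceil\nu_d\rceil)$.

\subsection{The main statements}
Say that $G^{(n)}$ \emph{determines} $G$ if every formal Lie group over $k$ with isomorphic $n$-bud is isomorphic to $G$. In that case $O_m(M)$ is the full inverse image of $O_l(M)$ for every $m\geq l$. So by \eqref{st:orbit},
\begin{equation}\tag{$\dag$}\label{disp:gamma}
 G^{(n)}\text{ determines }G\quad\Longrightarrow\quad\gamma_m(M)=\gamma_l(M)\ \text{ for all }m\geq l.
\end{equation}

\begin{thm}\label{st:determine}
Every $G$ with Newton vector $\nu$ is determined by $G^{(n)}$ if and only if $n\geq p^{\ell(\nu)}$.
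\end{thm}

We have $\nu_d\geq c/d$, with equality in the isoclinic case. So the optimal exponent for all groups of dimension $d$ and height $d+c$ is $\max(c+1,2c-\lceil c/d\rceil)$. For $d=1$ this is the height.

\begin{cor}\label{st:aut}
Let $\nu(G)=\nu$ and $n\geq p^{\ell(\nu)}$. A formal Lie group over $k$ is isomorphic to $G$ if and only if its bud lies in the locally closed substack $B_{\mathrm{fppf}}\Aut(G^{(n)})\subset\B_n$. The group $\Aut(G^{(n)})$ has dimension $d^2+\langle\nu,\nu\rangle$, and its Lie algebra has dimension $d(d+c)$. It is smooth if and only if $\nu_1=\dots=\nu_d$.
\end{cor}

\begin{proof}
The substack is the quotient by $\A_n$ of the orbit of $G^{(n)}$, so the first assertion is the theorem. By \eqref{disp:gamma} and \eqref{st:delta}, $\gamma_l(M)=\langle\nu,\nu\rangle$. Since $l>c$, we have $\beta_{\lambda(G)}(l)=c$. Apply \eqref{st:orbit}. Finally, $\langle\nu,\nu\rangle\le dc$, with equality exactly when all the $\nu_i$ are equal.
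\end{proof}

The remaining two subsections prove the theorem.

\subsection{The upper bound}
Let $H=\bigoplus_jH_j$ have Newton vector $\nu$, where $H_j$ is the minimal module of slope $t_j=a_j/b_j$. Call a family of nonzero elements $z_j\in H_j$ \emph{independent} if, for each slope $a/b$, the leading coefficients of the $z_j$ of that slope are linearly independent over $\FF_{p^{a+b}}$. Call $z\in H$ \emph{general} if its components are independent and of order $0$. This depends only on $z$ modulo $VH$. The next lemma should be compared with the bound on minimal heights in \cite{LNV}.

\begin{lem}\label{st:hull}\hfill
\begin{enumerate}
\item Every $M$ with Newton vector $\nu$ has an embedding in $H$ whose image contains a general element.
\item If $z$ is general, then $Ez\supset V^{c-\lceil\nu_d\rceil}H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose an embedding of least colength. The elements of $H$ that are not general form the union of the kernels of finitely many $W$-linear maps $H\to k$. Each map is a nonzero form, with coefficients in $\FF_{p^{a+b}}$, on the sum of the $H_j/\Pi H_j$ of one slope $a/b$. If $M$ has no general element, then one of these forms vanishes on $M$, since $k$ is infinite. After an automorphism of $H$ given by a matrix over $W(\FF_{p^{a+b}})$, this form is the $j$th coordinate. Then $M\subset\Pi H_j\oplus\bigoplus_{i\neq j}H_i\cong H$, contradicting minimality.

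(ii) For a slope $a/b$, every integer $>ab-a-b$ is of the form $bm+am'$ with $m\geq0$ and $0\le m'<b$. Let $x\in H_{a/b}$ be nonzero. Successive approximation gives two consequences. First, $Ex$ contains every element of order $>\ord x+a-a/b-1$. Second, $x$ is killed by an operator
\[
 \Phi=F^b-[u]V^a+\sum_{bm+am'>ab,\ m'<b}[u_{mm'}]V^mF^{m'},\qquad u\neq0.
\]

Consider $\Phi$ on $H_t$ for any slope $t$. The terms of the sum raise orders by
\[
 m+m't>(1-m'/b)\,a+(m'/b)\,bt\geq\min(a,bt).
\]
If $t\neq a/b$, then $\Phi$ raises orders by exactly $\min(a,bt)$. It acts on leading coefficients by a nonzero constant times a power of Frobenius. If $t=a/b$, it acts on leading coefficients by $\xi\mapsto\xi^{p^b}-u\xi^{p^{-a}}$. This map is semilinear over $\FF_{p^{a+b}}$, and its kernel is the $\FF_{p^{a+b}}$-line through $\bar x$.

So if $x=z_i$ belongs to an independent family, then $\Phi$ kills $z_i$, keeps the other members independent, and raises $\ord z_j$ by exactly $b_i\min(t_i,t_j)$. Starting from $z$, kill in turn all components but the $j$th. We obtain an element of $Ez\cap H_j$ of order $\beta_\nu(t_j)-a_j$. Hence $Ez$ contains every element of $H_j$ of order $>\beta_\nu(t_j)-t_j-1$. To conclude, note that
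\[
 \beta_\nu(t_j)-t_j-1=\sum_{i<d}\min(\nu_i,t_j)-1\le c-\nu_d-1<c-\lceil\nu_d\rceil .\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in \eqref{st:determine}]
Let $l\geq\ell(\nu)$, let $M=M_A$ have Newton vector $\nu$, and let $M'=M_{A'}$ with $A'\equiv A\bmod V^l$. By \eqref{st:pres} it suffices to show $M'\cong M$. The entries of $\lambda(A)$ are at most $c<l$. So $\lambda(A')=\lambda(A)$, and $|\nu(M')|=c$.

Embed $M$ in $H$ as in \eqref{st:hull}. Since $l-c\geq c-\lceil\nu_d\rceil$, every submodule of $H$ containing a general element contains $V^{l-c}H$. Since $\beta_{\nu(M')}\le c$, part (i) of \eqref{st:solve}, multiplied by powers of $\Pi$, gives
\[
 V^lH^d\subset(F-A')V^{l-c}H^d .
\]
Now $(F-A')e=(A-A')e\in V^lH^d$. So there is $y\in V^{l-c}H^d\subset M^d$ with $(F-A')(e+y)=0$. The column $e+y$ defines a homomorphism $M'\to M$. Its image $M''$ satisfies $M''+V^{l-c}H=M$. As $l-c\geq1$, the module $M''$ contains a general element. So it contains $V^{l-c}H$, and equals $M$. A surjection between free $W$-modules of the same rank $d+c$ is an isomorphism.
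\end{proof}

\subsection{The lower bound}
Assume $c>0$. Let $t=\nu_d$ have multiplicity $b$ in $\nu$, and put $a=bt$; here $a$ and $b$ need not be coprime. Let $\Theta=\prod(F^{b_j}-V^{a_j})$, taken over the summands of $H$ of slope $<t$. For $\epsilon\in\{0,1\}$, with $\epsilon=0$ if $b=1$, put
\[
 \Phi=\Phi_\epsilon=\Theta\cdot\bigl(F^b+\epsilon F^{b-1}V^{\lceil t\rceil}-V^a\bigr)\in\ZZ[F,V].
\]
It is monic of degree $d$ in $F$. By \eqref{st:Phi}, applied to each factor, and \eqref{st:solve}, the Cartier module $M=E/E\Phi$ has Newton vector $\nu$.

Regard $\sigma$ as an indeterminate, and let $\Lambda=\ZZ[\sigma]_{(p)}$, a discrete valuation ring. Put
\[
 \Phi^\sigma=\Phi(\sigma F,\sigma^{-1}V),\qquad Q=\Lambda[F,V]/(FV-p,\Phi,\Phi^\sigma).
\]
Modulo $FV-p$, the element $\Phi$ is an integral combination of $F^d,\dots,F,1,V,\dots,V^c$ with extreme coefficients $\pm1$. Moreover $V\Phi\equiv\pm V^{c+1}\bmod p$. So $Q$ is finite over $\Lambda$, and $V$ lies in its radical.

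\begin{lem}\label{st:length}
$\gamma_j(M)$ is the length of $Q/V^jQ$ over $\Lambda$.
\end{lem}

\begin{proof}
We have $M/V^jM=W\otimes_\ZZ R$, where $R=\ZZ[F,V]/(FV-p,\Phi,V^j)$ is a finite ring killed by $p^j$. The operators $F$ and $V$ act as $\sigma\otimes F$ and $\sigma^{-1}\otimes V$. So $\gamma_j(M)$ is the dimension of
\[
 \coker(\Phi\mid M/V^jM)=(W/p^j)\otimes_{\ZZ[\sigma^{\pm1}]}R[\sigma^{\pm1}]/(\Phi^\sigma).
\]
A nonzero polynomial in $\sigma$ over $\FF_p$ acts on $k$ surjectively with finite kernel. Hence a square matrix over $\ZZ[\sigma^{\pm1}]$ with determinant prime to $p$ acts on a power of $W/p^j$ surjectively with finite kernel. Multiplying a presentation matrix of $R[\sigma^{\pm1}]/(\Phi^\sigma)$ by such matrices does not change the dimension in question. Using the Smith normal form over $\Lambda$ and clearing denominators, we reduce to a diagonal matrix of powers of $p$. For such a matrix the assertion is clear.
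\end{proof}

We detect nonzero elements of $Q$ by residues. Set $V=p/F$, and for $g\in\QQ(\sigma,F)$ define
\[
 \rho(g)=\sum_{\alpha\in\overline\QQ^\times}\Res_{F=\alpha}\ g\,\frac{dF}F\ \in\QQ(\sigma).
\]
Extend the $p$-adic valuation $v$ to $\overline\QQ$, and then to $\overline\QQ(\sigma)$ as a Gauss valuation with $v(\sigma)=0$. For rational $s\geq0$, let $\rho_s$ be the part of the sum where $v(\alpha)=s/(1+s)$. Let $w_s$ be the Gauss valuation on $\QQ(\sigma)(F)$ that extends $(1+s)v$ and has $w_s(F)=s$; thus $w_s(V)=1$.

\begin{lem}\label{st:residue}\hfill
\begin{enumerate}
\item If $V^m=0$ in $Q$, then $\rho\bigl(V^m/(\Phi\Phi^\sigma)\bigr)\in\Lambda$.
\item Suppose $g=f/(f_1(F)f_2(\sigma F))$ with $f\in\QQ(\sigma)[F]$ and $f_1,f_2\in\QQ[F]$. If $w_s(g)>0$, then $v(\rho_s(g))>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $V^m=g\Phi+g'\Phi^\sigma$ with $g,g'\in\Lambda[F,V]$. The nonzero roots of $\Phi^\sigma$ are transcendental over $\QQ$, so $\rho(g/\Phi^\sigma)=0$. For $i\geq0$, the form $(F^i/\Phi)\,dF/F$ is regular at $F=0$, because $c>0$. Its residue at infinity is an integer, because $1/\Phi\in\ZZ[[F^{-1}]]$. So $\rho(F^i/\Phi)\in\ZZ$. The same argument in the coordinate $V$ gives $\rho(V^i/\Phi)\in\ZZ$. Hence $\rho(g'/\Phi)\in\Lambda$.

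(ii) Substitute $F=p^{s/(1+s)}u$, and write $g\,dF/F=P_0\,du/(P_1P_2)$ with polynomials $P_i$. Here $P_1$ is monic and collects the poles counted by $\rho_s$, which are now algebraic units. The polynomial $P_2$ collects the other linear factors, each scaled to have Gauss valuation $0$. The residue class of $\sigma$ is transcendental over $\FF_p$, so $P_2$ takes unit values at the roots of $P_1$. It is therefore invertible modulo $P_1$ over the valuation ring. The coefficients of $P_0$ have positive valuation. Finally, $\rho_s(g)$ is the coefficient of $u^{\deg P_1-1}$ in the remainder of $P_0P_2^{-1}$ modulo $P_1$.
\end{proof}

\begin{prop}\label{st:lower}
Let $m=2c-\lceil t\rceil-1$. For a suitable $\epsilon$, we have $\gamma_m(M)<\gamma_{m+1}(M)$.
\end{prop}

\begin{proof}
By \eqref{st:length} and Nakayama's lemma, it suffices to show $V^m\neq0$ in $Q$. Put $g_\epsilon=pV^m/(\Phi_\epsilon\Phi_\epsilon^\sigma)$. By part (i) of \eqref{st:residue}, it suffices to find $\epsilon$ with $\rho(g_\epsilon)\notin p\Lambda$. All functions below have the form required in part (ii).

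By the Newton polygon of $\Phi$, we have $\rho(g_\epsilon)=\sum_s\rho_s(g_\epsilon)$, where $s$ runs over the distinct entries of $\nu$. Also $w_s(\Phi)=w_s(\Phi^\sigma)=\beta_\nu(s)$. Hence for $s<t$,
\begin{equation}\tag{$\ddag$}\label{disp:lowslopes}
 w_s(g_\epsilon)=2\bigl(c-\beta_\nu(s)\bigr)-(\lceil t\rceil-s),\qquad c-\beta_\nu(s)\geq t-s>0 .
\end{equation}
To treat the slope $t$, put
\[
 U=F^b/V^a,\qquad X=F/V^{\lceil t\rceil},\qquad \tau=\sigma^{a+b},\qquad\zeta=\sigma^{1+\lceil t\rceil}.
\]
For $w_t$, the leading term of $\Theta$ is $\pm V^{c-a}$. Since $pV^m=XV^{2c}$, we get
\[
 g_\epsilon=\frac{\sigma^c\,\omega\,X}{(U-1+\epsilon U/X)\,(\tau U-1+\epsilon\tau U/(\zeta X))},
\]
where $\omega$ is independent of $\epsilon$ and $w_t(\omega-1)>0$. Both $U$ and $X$ are constant multiples of positive powers of $F$. So for a function of $U$ we may compute $\rho$ on the $U$-line, using $dU/U$, and likewise for $X$. Below, $\equiv$ denotes congruence modulo elements of positive valuation.

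\emph{Case 1: $t$ is an integer.} Take $\epsilon=0$ if $b=1$, and $\epsilon=1$ otherwise. By \eqref{disp:lowslopes}, $\rho_s(g_\epsilon)\equiv0$ for $s<t$. We have $U=X^b$. Putting $f(X)=X^b+\epsilon X^{b-1}-1$, we obtain
\[
 \rho(g_\epsilon)\equiv\sigma^c\sum_{f(\alpha)=0}\Res_{X=\alpha}\frac{dX}{f(X)f(\zeta X)} .
\]
Expand the sum in powers of $\zeta$. The sum of the residues of $X^idX/f(X)$ at the roots of $f$ is an integer, equal to $0$ for $i<b-1$ and to $1$ for $i=b-1$. The series $1/f(X)$ lies in $\ZZ[[X]]$, and its coefficient of $X^{b-1}$ is $-1$. So the expansion lies in $\ZZ[[\zeta]]$ and begins with $-\zeta^{b-1}$. Thus $\rho(g_\epsilon)\notin p\Lambda$.

\emph{Case 2: $t$ is not an integer.} Then $b\geq2$, and we compare the two values of $\epsilon$. For $s<t$ we have $w_s(\Phi_1/\Phi_0-1)=\lceil t\rceil-s$, and likewise for $\Phi^\sigma$. So \eqref{disp:lowslopes} gives $w_s(g_0-g_1)\geq2(c-\beta_\nu(s))>0$. At the slope $t$ we have $w_t(1/X)>0$. Expanding to first order in $1/X$ gives
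\[
 g_0-g_1\equiv\sigma^cU\left(\frac1{(U-1)^2(\tau U-1)}+\frac{\tau\zeta^{-1}}{(U-1)(\tau U-1)^2}\right).
\]
Taking the residue at $U=1$, we find
\[
 \rho(g_0)-\rho(g_1)\equiv\frac{\sigma^c\,\tau\,(\zeta^{-1}-1)}{(\tau-1)^2}.
\]
This is a unit of $\Lambda$. So $\rho(g_0)$ and $\rho(g_1)$ do not both lie in $p\Lambda$.
\end{proof}

\begin{proof}[Proof of necessity in \eqref{st:determine}]
Let $c\geq0$ again. It suffices to treat $l=\ell(\nu)-1$. If $\ell(\nu)>c+1$, then $c>0$ and $l=2c-\lceil\nu_d\rceil-1$. The group of \eqref{st:lower} is then not determined by its $n$-bud, by \eqref{disp:gamma}.

If $\ell(\nu)=c+1$, take $M=E/E\prod_j(F^{b_j}-V^{a_j})$, with the product over all the summands of $H$. It has Newton vector $\nu$ and is cyclic, so its Hodge vector is $\lambda=(0,\dots,0,c)$. Write its structure matrix as $gD_\lambda g'$, and replace the last entry $V^c$ of $D_\lambda$ by $0$. The matrix is unchanged modulo $V^l=V^c$, but it now defines a group of infinite height.
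\end{proof}

\end{document}
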